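\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assu}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Exact learning curves of convolutional kernels with pooling in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kernel ridge regression is studied for the kernels of wide convolutional networks, when the sample size and the image size grow at most polynomially in the size of the first filter. The test error is shown to equal, up to a vanishing term, the closed-form expression that statistical physics derives by treating the eigenfunctions of the kernel as independent Gaussian variables. The result holds at every such sample size, including the critical ones at which the learning curve has its peaks. It allows any depth, local or global average pooling in the readout, downsampling, deterministic targets and interpolation. The inputs are uniform on the hypercube, where patches may overlap, or on a product of spheres. The key assumption is that the pooling group acts freely on the pixels, and an example shows that it cannot simply be dropped. The limiting spectrum of the kernel matrix and the consistency of generalized cross-validation are obtained as well.
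\end{abstract}

\section{Introduction}

In this article, the test error of kernel ridge regression is determined for convolutional kernels with average pooling. Here $n$ is the sample size, $d$ the number of pixels and $q$ the size of a patch. A formula for the test error of a general kernel was derived heuristically by Sollich (2001), Bordelon et al.\ (2020) and Canatar et al.\ (2021). It involves only the eigenvalues of the kernel and the coefficients of the target. Favero et al.\ (2021) used it, on the basis of a Gaussian equivalence conjecture, to compare convolutional architectures. The problem considered here is whether the formula is correct for such kernels. The difficulty is that their eigenfunctions are dependent polynomials, which pooling ties together across the whole image.

Rigorous results for pooled kernels have been confined to noncritical sample sizes. Mei et al.\ (2021) treated translation-invariant kernels with full-size filters for $d^{\ell-1+\delta}\le n\le d^{\ell-\delta}$. Misiakiewicz and Mei (2022) obtained the analogous results for one layer of overlapping patches; for local pooling they had to modify the kernel, which they believed to be unnecessary. Xiao (2022) treated deep kernels with disjoint patches. In these regimes the estimator is asymptotically a projection of the target. The transitions between consecutive projections, where the peaks of the learning curve lie, are not covered.

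The critical regime was analyzed by Xiao et al.\ (2022) for dot-product kernels. They also treated one convolutional layer with disjoint patches, a dense readout and a random isotropic target, and they sketched an extension to several layers. Misiakiewicz and Saeed (2024), building on Cheng and Montanari (2024), proved the formula for deterministic targets under abstract concentration conditions. They verified these conditions for concentrated features and for dot-product kernels on the sphere, and Rizzi et al.\ (2026) applied their theorem to anisotropic data. These works do not establish the formula for overlapping patches or for pooling at critical sample sizes.

The main contribution of this paper is a proof of the formula for this whole class of kernels, at all polynomial sample sizes. The proof requires neither an eigenbasis of the kernel nor a gap in its spectrum. It rests on the observation that a partial trace over a single tensor index removes the pooling operation exactly. The approximation obtained is additive and no rate is claimed. Bounded first filters, pooling between hidden layers and infinite groups are not treated.

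Section \ref{sec:main} states the results. Explicit learning curves are worked out in Section \ref{sec:ex}, and Section \ref{sec:app} contains two applications. The proofs occupy Sections \ref{sec:poly} and \ref{sec:ext}. Auxiliary results are collected in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

Let $\Omega$ be a set of $d$ pixels and $\cP$ a family of subsets of $\Omega$ of size $q$, called patches. A finite group $G$ acts on $\Omega$, and hence on $\R^\Omega$ through $(gx)_v=x_{g^{-1}v}$. For $x,x'\in\R^\Omega$ put
\[
t_P(x,x')=\frac1q\sum_{v\in P}x_vx'_v,\qquad t(x,x')=(t_P(x,x')\colon P\in\cP).
\]
The kernels to be studied are
\begin{equation}\label{eq:kernel}
K(x,x')=\sum_{g,g'\in G}\Pi(g,g')\,F\big(t(gx,g'x')\big).
\end{equation}
The function $F$ describes the hidden layers and the matrix $\Pi$ the readout; see Example \ref{ex:deep}. All objects may depend on $q$, except for the constant $c_0\ge1$ below. Limits are taken as $q\to\infty$.

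\begin{assu}\label{as:data}
The inputs $x_1,\ldots,x_n$ are independent copies of a vector $x$ satisfying {\bf D1} or {\bf D2}, and the responses satisfy {\bf D3}.
\begin{itemize}
\item[\bf D1] The vector $x$ is uniform on $\{-1,1\}^\Omega$. The patches are arbitrary.
\item[\bf D2] The patches partition $\Omega$ and are permuted by $G$. The blocks $x_P$ are independent and uniform on the sphere of radius $\sqrt q$.
\item[\bf D3] One observes $y_i=f(x_i)+\varepsilon_i$, where $f$ is deterministic. The $\varepsilon_i$ are i.i.d., independent of the inputs, with mean zero and variance $\sigma^2$. Moreover $\E f(x)^4+\E\varepsilon_1^4\le c_0$.
\end{itemize}
\end{assu}

\begin{assu}\label{as:kernel}
The kernel, the sample size and the ridge parameter $\gamma$ satisfy the following conditions.
\begin{itemize}
\item[\bf K1] The action is free: $gv\ne v$ for all $v\in\Omega$ and $g\neq e$.
\item[\bf K2] $F(t)=\sum_{m\in\mathbb N_0^{\cP}}F_mt^m$, with $F_m\ge0$ and $\sum_mF_m\le1$.
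\item[\bf K3] $\Pi$ is a real positive semidefinite matrix of trace one.
\item[\bf K4] $n\to\infty$ and $\max\{n,d,|\cP|\}\le q^{c_0}$.
\item[\bf K5] $0\le\gamma\le c_0$, and $\liminf\,(\gamma+\sum_{|m|>L}F_m)>0$ for every fixed $L$.
\end{itemize}
\end{assu}

Condition {\bf K5} holds for a fixed positive ridge. It also allows $\gamma=0$ when $F(t,\ldots,t)$ is a fixed nonpolynomial function of $t$. Neither $F$ nor $f$ is required to be invariant.

\subsection{Result for the test error}

Let $\bK=(K(x_i,x_j))_{i,j\le n}$ and $\by=(y_i)_{i\le n}$. The estimator and its test error are
\[
\hat f=\sum_{i=1}^n\alpha_iK(\cdot,x_i),\qquad \alpha=(\bK+\gamma I)^{-1}\by,\qquad R=\|\hat f-f\|^2 .
\]
Throughout, $\|\cdot\|$ denotes the $L^2$ norm under the law of $x$, or the operator norm, and $|\cdot|$ the Euclidean norm. Let $\cK$ be the integral operator of $K$ on $L^2$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots\ge0$. Define
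\[
\Theta(s)=\frac\gamma s+\sum_j\frac{\lambda_j}{s+n\lambda_j},\qquad
\Upsilon(s)=\sum_j\frac{n\lambda_j^2}{(s+n\lambda_j)^2},\qquad s>0 .
\]

\begin{thm}\label{thm:risk}
Suppose that Assumptions \ref{as:data} and \ref{as:kernel} hold. For all large $q$, the equation $\Theta(\kappa)=1$ has a unique positive solution. The matrix $\bK+\gamma I$ is invertible with probability tending to one, and $R-\cR\to0$ in probability, where
\begin{equation}\label{eq:formula}
\cR=\frac{\kappa^2\|(\kappa+n\cK)^{-1}f\|^2+\sigma^2\Upsilon(\kappa)}{1-\Upsilon(\kappa)} .
\end{equation}
\end{thm}

\subsection{Intuition}

Formulas of this type hold when quadratic forms in the features concentrate; see Bai and Zhou (2008) and Yaskov (2016). Features of degree $k$ correspond to tensors indexed by $\Omega^k$. The fluctuations of a quadratic form in them are controlled by the partial traces of its matrix. Pooling couples a tuple $v$ to all tuples $v'$ with $gv=g'v'$, and can multiply eigenvalues by as much as $|G|$. In a partial trace, however, $v$ and $v'$ have a pixel in common, so {\bf K1} forces $g=g'$. Only the diagonal of $\Pi$ survives, and what is left is small because each $t_P$ is spread over $q$ pixels.

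\subsection{Extension to the spectrum of the kernel matrix}

\begin{thm}\label{thm:lsd}
Under the assumptions of Theorem \ref{thm:risk}, $n^{-1}\tr(\bK+\gamma I)^{-1}-1/\kappa\to0$ in probability. Suppose in addition that the measures $\sum_{j\ge2}\lambda_j\delta_{n\lambda_j}$ converge weakly on $[0,\infty]$ to a measure $H$. Then the empirical spectral distribution of $\bK$ converges weakly in probability to a nonrandom probability measure $\mu$. For $s>0$, the transform $m(s)=\int(z+s)^{-1}d\mu(z)$ is the unique positive solution of
\begin{equation}\label{eq:mp}
\frac1{m(s)}=s+\int\frac{dH(z)}{1+z\,m(s)} .
\end{equation}
\end{thm}

\subsection{Role of the freeness condition}

Under {\bf D1}, let $\Omega$ consist of two disjoint patches $P_0$ and $P_1$. Let $G=\mathbb Z_q$ shift $P_0$ and fix $P_1$ pointwise. Take $F=t_{P_0}t_{P_1}$ and $\Pi\equiv1/q$. Then
\[
K(x,x')=S(x)S(x')\,t_{P_1}(x,x'),\qquad S(x)=q^{-1/2}\sum_{v\in P_0}x_v .
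\]
The only nonzero eigenvalue is $1/q$, with multiplicity $q$. If $n\to\infty$ and $n/q\to0$, then $H=\delta_0$, and \eqref{eq:mp} predicts $\mu=\delta_1$. But the off-diagonal part of $\bK$ has expected squared Hilbert--Schmidt norm at most $n^2/q=o(n)$. The limit is therefore that of $\mathrm{diag}(S(x_i)^2)$, namely the $\chi^2_1$ law. Thus Theorem \ref{thm:lsd} fails without {\bf K1}.

\section{Examples}\label{sec:ex}

\begin{exa}\label{ex:deep}
Let $G$ be the translation group of a periodic grid and assume {\bf D1}. Let $\Sigma^0_{a,b}=\Xi^0_{a,b}$ be the normalized inner product of the patch of $x$ at $a$ with the patch of $x'$ at $b$. All patches have the same norm. Hence the Gaussian process and tangent kernels of a convolutional network (Arora et al., 2019) obey recursions of the form
\[
\Sigma^{l+1}_{a,b}=\frac1{|N_l|}\sum_{s\in N_l}\phi_l(\Sigma^l_{a+s,b+s}),\qquad
\Xi^{l+1}_{a,b}=\Sigma^{l+1}_{a,b}+\frac1{|N_l|}\sum_{s\in N_l}\phi_l'(\Sigma^l_{a+s,b+s})\,\Xi^l_{a+s,b+s}.
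\]
Here $N_l$ is a filter of any size. The normalized dual activation $\phi_l$ is a power series with nonnegative coefficients and $\phi_l(1)=1$ (Daniely et al., 2016). Suppose that $\phi_l'(1)<\infty$, as is the case for ReLU. By induction, both kernels are of the form $F(t(g_ax,g_bx'))$, where $g_a$ is a translation and $F$ satisfies {\bf K2} after rescaling.

A dense readout corresponds to $\Pi=I/|G|$, and global average pooling to $\Pi\equiv1/|G|$. Averaging over windows $W_1,\ldots,W_J\subset G$ of size $\omega$ corresponds to $\Pi=(J\omega)^{-1}\sum_j\mathbf 1_{W_j}\mathbf 1_{W_j}^T$. This includes local pooling with any downsampling. For ReLU networks of any fixed depth, {\bf K5} holds with $\gamma=0$.
\end{exa}

In the next two examples there is one patch, and $F=h$ for a fixed series $h(t)=\sum_kh_kt^k$ with all $h_k>0$. The ridge $\gamma\ge0$ is fixed, $\ell\ge2$, and $h_{>\ell}=\sum_{k>\ell}h_k$. By Section \ref{sec:ext}, the terms of $h$ beyond a large fixed degree $L$ may be replaced by an additional ridge. The truncated kernel $h(t_P)$ then has eigenvalue $(h_k+o(1))k!\,q^{-k}$ on the harmonics of degree $k$ in $x_P$, for $1\le k\le L$.

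\begin{exa}\label{ex:full}
Let $\Omega=G$ be any group of order $d=q$, acting on itself, and let $\Pi\equiv1/d$. Then
\[
K(x,x')=\sum_{g\in G}h(\langle x,gx'\rangle/d),
\]
which for cyclic groups is the kernel of Mei et al.\ (2021). Under {\bf D1} or {\bf D2}, the invariant harmonics of degree $k\ge1$ have eigenvalue $(h_k+o(1))k!\,d^{1-k}$. An element $g\ne e$ fixes $O(d^{k/2})$ multisets of size $k$. By Burnside's lemma, the multiplicity is therefore $(1+o(1))d^{k-1}/k!$ for $k\ge3$. For $k=2$ it is $(d-1+i_G)/2$, where $i_G$ is the number of involutions in $G$.

Suppose that $\ell!\,n/d^{\ell-1}\to\psi\in(0,\infty)$. Put $\theta=1$ if $\ell\ge3$, and $\theta=1+\lim i_G/d$ if $\ell=2$, assuming that this limit exists. The limits of $\kappa$ and $\Upsilon(\kappa)$ satisfy
\[
\kappa=\gamma+h_{>\ell}+\frac{\theta h_\ell\kappa}{\kappa+\psi h_\ell},\qquad
\Upsilon=\frac{\theta\psi h_\ell^2}{(\kappa+\psi h_\ell)^2}.
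\]
If $f$ is invariant, with components $f_\ell$ and $f_{>\ell}$ of degree equal to and larger than $\ell$, then
\begin{equation}\label{eq:curve}
R=\frac1{1-\Upsilon}\Big(\frac{\kappa^2\|f_\ell\|^2}{(\kappa+\psi h_\ell)^2}+\|f_{>\ell}\|^2+\sigma^2\Upsilon\Big)+o_P(1).
\end{equation}
\end{exa}

\begin{exa}\label{ex:local}
Assume {\bf D1}, and let $\Omega=G=\mathbb Z_d$ and $P=\{1,\ldots,q\}$ with $q\le d/2$. Pool over all $d$ intervals of length $\omega$. The operator $\cK$ is diagonalized by the discrete Fourier transform along each translation class of monomials (Misiakiewicz and Mei, 2022). Let $S$ be a set of $k\geq 1$ pixels contained in exactly $r\ge1$ translates of $P$. Its class contributes the eigenvalues
\[
(h_k+o(1))\,\frac{k!\,r}{q^k\,d}\cdot\frac{\sin^2(\pi\omega j/d)}{\omega\sin^2(\pi j/d)},\qquad j\in\mathbb Z_d ,
\]
the last factor being $\omega$ for $j=0$. For $k\ge2$ there are $\binom{q-r-1}{k-2}$ such classes. When the classes are weighted by their eigenvalues, $r/q$ therefore converges in law to a $\mathrm{Beta}(2,k-1)$ variable.

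Suppose that $\ell!\,n\omega/(dq^{\ell-1})\to\psi\in(0,\infty)$. Let $V\sim\mathrm{Beta}(2,\ell-1)$, and let $U$ be independent of $V$ with density $\mathrm{sinc}^2u=\sin^2(\pi u)/(\pi u)^2$. Put $Y=V$ if $\omega=d$, and $Y=V\,\mathrm{sinc}^2U$ if $\omega\to\infty$ and $\omega/d\to0$. For degrees $k\ne\ell$, the values $n\lambda_j$ carry an extra factor $q^{\ell-k}$, which tends to zero or infinity. The limits of $\kappa$ and $\Upsilon(\kappa)$ thus satisfy
\[
\kappa=\gamma+h_{>\ell}+h_\ell\,\E\Big[\frac{\kappa}{\kappa+\psi h_\ell Y}\Big],\qquad
\Upsilon=h_\ell\,\E\Big[\frac{\psi h_\ell Y}{(\kappa+\psi h_\ell Y)^2}\Big].
\]
No modification of the locally pooled kernel is needed.
\end{exa}

\section{Applications}\label{sec:app}

A first application is the exact value of global pooling. Apply Theorem \ref{thm:risk} to the unpooled kernel $h(\langle x,x'\rangle/d)$ with $nd$ observations. The result is \eqref{eq:curve} with $\theta=1$. For translations of a line or a planar grid, pooling is therefore worth exactly a factor $d$ in sample size, throughout each transition with $\ell\geq 2$.

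For other groups of the same order this can fail at $\ell=2$. One has $\theta=3/2$ for dihedral groups and $\theta=2$ for $\mathbb Z_2^k$. As $\gamma+h_{>\ell}$ becomes small, $\Upsilon$ approaches one at $\psi=\theta$. The peak for $\mathbb Z_2^k$ thus occurs at twice the sample size of the peak for the cyclic group.

A second application is the estimation of $R$ without knowledge of $\cK$ or $f$. The generalized cross-validation statistic of Golub et al.\ (1979) is
\[
\mathrm{GCV}=\frac{n^{-1}|\alpha|^2}{(n^{-1}\tr(\bK+\gamma I)^{-1})^2}.
\]

\begin{cor}\label{cor:gcv}
Under the assumptions of Theorem \ref{thm:risk}, $\mathrm{GCV}-R-\sigma^2\to0$ in probability.
\end{cor}

\section{Proof of Theorem \ref{thm:risk} for polynomial kernels}\label{sec:poly}

All results will follow from the three limits
\begin{equation}\label{eq:goal}
R-\cR\to0,\qquad \frac1n\tr(\bK+\gamma I)^{-1}-\frac1\kappa\to0,\qquad
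\frac{|\alpha|^2}n-\frac{\cR+\sigma^2}{\kappa^2}\to0,
\end{equation}
in probability. In this section they are proved when $F$ has degree at most a fixed $L$ and $\gamma$ stays in a compact subset of $(0,\infty)$. Constants $C$ do not depend on $q$.

\subsection{Tensor representation}

Let $W$ be the operator with kernel $F(t(x,x'))$, and let $(U_gu)(x)=u(g^{-1}x)$. Then
\begin{equation}\label{eq:op}
\cK=\sum_{g,g'}\Pi(g,g')\,U_g^*WU_{g'} .
\end{equation}
Under {\bf D1}, let $\cH_k$ be the span of the monomials $x_S=\prod_{v\in S}x_v$ with $|S|=k$. Under {\bf D2}, for $j\in\mathbb N_0^\cP$ let $\cH^j$ be the span of the products of spherical harmonics of degree $j_P$ in $x_P$, and put $\cH_k=\bigoplus_{|j|=k}\cH^j$. Write $\cH=\bigoplus_{k\le L}\cH_k$. The operators $W$ and $U_g$ preserve each $\cH_k$, and $W$ vanishes on $\cH^\perp$.

Each $\cH_k$ is now identified with a space of symmetric tensors in $(\R^\Omega)^{\otimes k}$. Under {\bf D1}, put $I_k(T)=\sum T_vx_{v_1}\cdots x_{v_k}$, the sum being over tuples with distinct entries. Every $u\in\cH_k$ equals $I_k(T)/\sqrt{k!}$ for a unique symmetric $T$ supported on such tuples. Put $\iota u=T$ and $\tilde u=u$.

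Under {\bf D2}, write $x_P=\sqrt q\,Z_P/|Z_P|$ with $Z$ standard Gaussian, and let $I_k(T)$ be the multiple Wiener integral with respect to $Z$. The variables $\rho_j=\prod_P(|Z_P|/\sqrt q)^{j_P}$ are independent of $x$. For $u\in\cH^j$ put $\tilde u=u\rho_j/\|\rho_j\|$, and extend this map linearly. Then $\tilde u$ is a homogeneous harmonic polynomial in $Z$, so $\tilde u=I_k(T)/\sqrt{k!}$ with $k=|j|$. The symmetric tensor $T=\iota u$ is supported on tuples having $j_P$ entries in each $P$.

In both cases $\iota$ is an isometry and $\iota U_g=g^{\otimes k}\iota$ on $\cH_k$. Moreover,
\begin{equation}\label{eq:hyper}
\|\tilde u-u\|\le Cq^{-1/2}\|u\|,\qquad \|u\|_{L^4}\le C_1\|u\|,\qquad u\in\cH .
\end{equation}
Under {\bf D1} this is Lemma \ref{lem:hc}. Under {\bf D2}, the first bound follows by conditioning on the radii, since the $\cH^j$ are orthogonal and $\E(\rho_j/\|\rho_j\|-1)^2\le C/q$. For the second, $\E[\tilde u\mid x]=c_ju$ on $\cH^j$, with $c_j\ge1/2$ for large $q$. Every $u\in\cH$ is therefore of the form $\E[\tilde u_0\mid x]$ with $\|u_0\|\le2\|u\|$. Jensen's inequality and Lemma \ref{lem:hc} then apply.

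\begin{lemma}\label{lem:weights}
For $1\le k\le L$ there is a function $w\colon\Omega^k\to[0,\infty)$ such that $\iota W=\mathrm{diag}(w)\,\iota$ on $\cH_k$, and
\[
\sum_vw(v)\le C,\qquad \max_{v_1}\sum_{v_2,\ldots,v_k}w(v)\le\frac Cq .
\]
\end{lemma}

\begin{proof}
Assume {\bf D1}. Draw $|m|$ independent pixels, $m_P$ of them uniformly from $P$. Let $S$ be the set of pixels drawn an odd number of times. Then $t(x,x')^m=\E_S[x_Sx'_S]$, and a given pixel lies in $S$ with probability at most $L/q$. Hence $Wx_S=w_Sx_S$, with $w_S\ge0$, $\sum_Sw_S\le1$ and $\sum_{S\ni a}w_S\le L/q$ for each pixel $a$. Put $w(v)=w_{\{v_1,\ldots,v_k\}}$ if the entries are distinct, and $w(v)=0$ otherwise.

Assume {\bf D2}. Being positive definite, $t_P^{m_P}$ is a convex combination of the Gegenbauer polynomials of degree at most $m_P$, normalized to equal one at one. The polynomial of degree $b$ acts on the harmonics of degree $b$ as the reciprocal of their dimension, and this dimension is at least $q^b/C$. Hence $W$ acts on $\cH^j$ as a scalar $w_j\le Cp_jq^{-|j|}$, where $p_j\ge0$ and $\sum_jp_j\le1$. Put $w(v)=w_j$ if $v$ has patch counts $j$. There are at most $k!\,q^k$ such tuples, and at most $k!\,q^{k-1}$ with a given first entry.
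\end{proof}

\subsection{Concentration of quadratic forms}

For a matrix $B$ indexed by $\Omega^k\times\Omega^l$ and $0\le r\le\min(k,l)$, define the partial trace
\[
(\tr_rB)(a,a')=\sum_{b\in\Omega^r}B\big((a,b),(a',b)\big).
\]
For an operator $B=\sum_i\beta_i\,u_i\otimes u_i$ on $\cH$, with orthonormal $u_i$, write $B(x,x)=\sum_i\beta_iu_i(x)^2$.

\begin{lemma}\label{lem:quad}
It holds that $\sum_{j\ge2}\lambda_j\le C$. Moreover, if $0\preceq B\preceq\cK$ and $\|B\|\le\eta\le1$, then
\[
\E|B(x,x)-\tr B|\le C(\eta+q^{-1})^{1/4}.
\]
\end{lemma}

\begin{proof}
{\em Step 1:} Fix $1\le k\le L$, and let $\cK_k$ be the restriction of $\cK$ to $\cH_k$. Consider
\[
N=\sum_{g,g'}\Pi(g,g')\,(g^{\otimes k})^T\mathrm{diag}(w)\,g'^{\otimes k},\qquad
N(v,v')=\sum_{g,g'}\Pi(g,g')\,w(gv)\,\mathbf 1_{\{gv=g'v'\}} .
\]
This matrix is positive semidefinite and leaves $\iota\cH_k$ invariant. By \eqref{eq:op}, it agrees there with $\iota\cK_k\iota^*$. Hence $\iota\cK_k\iota^*\preceq N$.

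Let $r\ge1$. If $g(a,b)=g'(a',b)$ with $b\in\Omega^r$, then $gb_1=g'b_1$. By {\bf K1}, $g=g'$, and consequently $a=a'$. Therefore
\begin{equation}\label{eq:key}
(\tr_rN)(a,a')=\mathbf 1_{\{a=a'\}}\sum_g\Pi(g,g)\sum_{b\in\Omega^r}w(ga,b).
\end{equation}
Lemma \ref{lem:weights} and {\bf K3} now give $\tr N\le C$, and $\|\tr_rN\|\le C/q$ for $1\le r<k$. Since $\cH_0$ has dimension one, the first assertion follows.

{\em Step 2:} Let $B_{kl}$, $0\le k,l\le L$, be the blocks of $\iota B\iota^*$. Step 1 and $B_{00}\le\eta$ show that $\tr B\le C$. Partial traces preserve the positive semidefinite order. Hence $\|\tr_rB_{kk}\|\le C/q$ for $1\le r<k$, while $\|B_{kk}\|\le\eta$ covers $r=0$. The inequality $\|A\|_\HS^2\le\|A\|\tr A$ for $A\succeq0$ yields
\[
\|\tr_rB_{kk}\|_\HS^2\le C(\eta+q^{-1})\quad(r<k),\qquad \|\tr_kB_{kk}\|_\HS\le C .
\]
For fixed $r$, the block matrix $(\tr_rB_{kl})_{k,l\ge r}$ is positive semidefinite. Its off-diagonal blocks therefore satisfy
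\[
\|\tr_rB_{kl}\|_\HS^2\le\|\tr_rB_{kk}\|_\HS\,\|\tr_rB_{ll}\|_\HS .
\]
Thus $\|\tr_rB_{kl}\|_\HS^2\le C(\eta+q^{-1})^{1/2}$ whenever $k+l>2r$.

{\em Step 3:} For tensors $T\in\iota\cH_k$ and $T'\in\iota\cH_l$ one has the product formula
\[
I_k(T)I_l(T')=\sum_{r}r!\binom kr\binom lrI_{k+l-2r}\big(\tr_r(TT'^T)\big).
\]
Under {\bf D2} this is the product formula for Wiener integrals (Nourdin and Peccati, 2012). Under {\bf D1} it follows from $x_v^2=1$, by grouping pairs of tuples according to their number $r$ of common entries. In both cases $I_p(T)$ is centered for $p\ge1$, with $\E I_p(T)^2\le p!\,|T|^2$. By linearity and Step 2,
\[
\mathrm{Var}\Big(\sum_i\beta_i\tilde u_i^2\Big)\le C\sum_{k+l>2r}\|\tr_rB_{kl}\|_\HS^2\le C(\eta+q^{-1})^{1/2}.
\]
The mean of this variable is $\tr B$. By \eqref{eq:hyper}, it differs from $B(x,x)$ by at most $Cq^{-1/2}\tr B$ in $L^1$. This proves the lemma.
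\end{proof}

\subsection{Deterministic equation}\label{sec:det}

Fix $M\ge1$. In this subsection and the next, $\cK$ is replaced by the capped operator $\cK^M=\min(\cK,M/n)$. The estimator, $\kappa$, $\cR$ and all other quantities refer to this operator, and constants may depend on $M$. Thus $\|\cK\|\le M/n$ and $\tr\cK\le C$. Lemma \ref{lem:quad} applies with $\eta=M/n$ to every $B$ with $0\preceq B\preceq\cK$.

Let $\cV\subset\cH$ be the range of $\cK$. Define $\Phi_i\in\cV$ by $\langle u,\Phi_i\rangle=u(x_i)$ for $u\in\cV$, so that $\E[\Phi_i\otimes\Phi_i]$ is the identity on $\cV$. On $\cV$ put
\[
\Gamma=\Big(\cK^{-1}+\gamma^{-1}\sum_i\Phi_i\otimes\Phi_i\Big)^{-1},
\]
and extend $\Gamma$ by zero. A subscript $-i$ indicates that observation $i$ is left out. Let
\[
\kappa_i=\gamma+\langle\Phi_i,\Gamma_{-i}\Phi_i\rangle,\qquad e_i=y_i-\hat f_{-i}(x_i).
\]
The Sherman--Morrison and Schur complement formulas give the usual leave-one-out identities
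\begin{gather}
\Gamma=\Gamma_{-i}-\frac{\Gamma_{-i}\Phi_i\otimes\Gamma_{-i}\Phi_i}{\kappa_i},\qquad
\big[(\bK+\gamma I)^{-1}\big]_{ii}=\frac1{\kappa_i},\qquad \alpha_i=\frac{e_i}{\kappa_i},\label{eq:loo1}\\
\hat f=\hat f_{-i}+\alpha_i\Gamma_{-i}\Phi_i,\qquad
\by^T(\bK+\gamma I)^{-1}\by-\by_{-i}^T(\bK_{-i}+\gamma I)^{-1}\by_{-i}=\frac{e_i^2}{\kappa_i}.\label{eq:loo2}
\end{gather}
Since $0\preceq\Gamma_{-i}\preceq\cK$, it also holds that
\begin{equation}\label{eq:step}
\tr(\Gamma_{-i}-\Gamma)=\|\Gamma_{-i}\Phi_i\|^2/\kappa_i\le M/n .
\end{equation}

\begin{lemma}\label{lem:kappa}
$\E|\kappa_1-\kappa|\to0$.
\end{lemma}

\begin{proof}
Put $\bar\kappa=\gamma+\E\tr\Gamma_{-1}$. By \eqref{eq:step} and Lemma \ref{lem:es}, $\mathrm{Var}(\tr\Gamma_{-1})\le M^2/n$. Applying Lemma \ref{lem:quad} conditionally on $\Gamma_{-1}$ then gives $\E|\kappa_1-\bar\kappa|\to0$. It remains to identify $\bar\kappa$.

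Let $D=(\cK^{-1}+n/\bar\kappa)^{-1}$. By \eqref{eq:loo1}, $\Gamma\Phi_i=\gamma\Gamma_{-i}\Phi_i/\kappa_i$, so that on $\cV$
\[
I=\cK^{-1}\Gamma+\sum_i\kappa_i^{-1}(\Phi_i\otimes\Phi_i)\Gamma_{-i}.
\]
Multiply by $D$, use $D\cK^{-1}=I-nD/\bar\kappa$, and take expected traces. This gives
\[
\tr D-\E\tr\Gamma=n\,\E\Big[\langle\Phi_1,\Gamma_{-1}D\Phi_1\rangle\Big(\frac1{\kappa_1}-\frac1{\bar\kappa}\Big)\Big]
+\frac n{\bar\kappa}\,\E\tr\big(D(\Gamma_{-1}-\Gamma)\big).
\]
The last term is $O(1/n)$ by \eqref{eq:step}. For the first, $\Gamma_{-1}\preceq\cK$ and $D\cK D\preceq(M/n)^2\cK$ imply
\[
n|\langle\Phi_1,\Gamma_{-1}D\Phi_1\rangle|\le M\langle\Phi_1,\cK\Phi_1\rangle .
\]
The right-hand side has $L^2$ norm at most $MC_1^2\tr\cK$, by \eqref{eq:hyper} and Minkowski's inequality. The factor $1/\kappa_1-1/\bar\kappa$ is bounded and tends to zero in probability. Hence the first term vanishes as well.

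It follows that $\bar\kappa=\gamma+\tr D+o(1)$, that is, $\Theta(\bar\kappa)=1+o(1)$. Both $\kappa$ and $\bar\kappa$ lie in $[\gamma,\gamma+\tr\cK]$, where $-\Theta'(s)\ge\gamma/s^2$. Thus $\bar\kappa-\kappa\to0$.
\end{proof}

By \eqref{eq:loo1}, Lemma \ref{lem:kappa} gives the second limit in \eqref{eq:goal}.

\subsection{Convergence of the test error}

The link between the test error and the derivative of the training objective is the one underlying generalized cross-validation; compare Hastie et al.\ (2022).

\begin{lemma}\label{lem:capped}
The first and third limits in \eqref{eq:goal} hold for the capped operator.
\end{lemma}

\begin{proof}
{\em Step 1:} Note that
\[
\|\hat f\|^2\le\frac Mn\,\alpha^T\bK\alpha\le\frac{M|\by|^2}{4\gamma n},
\]
and that the same bound holds for $\hat f_{-i}$. By {\bf D3} and \eqref{eq:hyper}, the fourth moments of $\|\hat f_{-i}\|$, $e_i$ and $\alpha_i$ are bounded. Lemma \ref{lem:kappa} then shows that
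\begin{equation}\label{eq:ea}
\E(\kappa\alpha_1-e_1)^2=\E\big[e_1^2(\kappa/\kappa_1-1)^2\big]\to0 .
\end{equation}
Moreover, by \eqref{eq:loo2} and \eqref{eq:step},
\begin{equation}\label{eq:stab}
\|\hat f-\hat f_{-i}\|^2\le\frac{Me_i^2}{\gamma n}.
\end{equation}

{\em Step 2:} Let $T(\gamma)=n^{-1}\by^T(\bK+\gamma I)^{-1}\by$, and define $b\in L^2$ by $b(x_1)=\E[\alpha_1\mid x_1]$. By exchangeability, $\E\hat f=n\cK b$. Also $\E[e_1\mid x_1]=(f-\E\hat f_{-1})(x_1)$. Therefore \eqref{eq:ea} and \eqref{eq:stab} give $\|\kappa b-f+n\cK b\|\to0$. Since $\kappa\ge\gamma$, it follows that
\[
\|b-(\kappa+n\cK)^{-1}f\|\to0 .
\]
Now $\E T=\E[y_1\alpha_1]=\langle f,b\rangle+\sigma^2\E[1/\kappa_1]$. In addition, $\mathrm{Var}(T)\le C/n$ by \eqref{eq:loo2} and Lemma \ref{lem:es}. Hence
\begin{equation}\label{eq:T}
\E|T(\gamma)-\mathcal T(\gamma)|\to0,\qquad
\mathcal T(\gamma)=\langle f,(\kappa+n\cK)^{-1}f\rangle+\sigma^2/\kappa .
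\end{equation}

{\em Step 3:} Differentiating the equation $\kappa\Theta(\kappa)=\kappa$ with respect to $\gamma$ gives $d\kappa/d\gamma=1/(1-\Upsilon(\kappa))$. Here $1-\Upsilon(\kappa)\ge\gamma/\kappa$, because $\Upsilon(s)\le\Theta(s)-\gamma/s$. Consequently
\[
-\mathcal T'(\gamma)=\frac{\cR+\sigma^2}{\kappa^2},
\]
and $\mathcal T''$ is bounded on compact subsets of $(0,\infty)$, uniformly in $q$. On the other hand, $-T'(\gamma)=|\alpha|^2/n$ and $0\le T''(\gamma)\le2|\by|^2/(n\gamma^3)$. Apply \eqref{eq:T} at $\gamma$ and $\gamma+\epsilon$, and compare difference quotients. This gives $\limsup\E|T'(\gamma)-\mathcal T'(\gamma)|\le C\epsilon$ for every small $\epsilon>0$. The third limit in \eqref{eq:goal} therefore holds in $L^1$. Together with \eqref{eq:ea}, it yields
\[
\E R_{-1}+\sigma^2=\E e_1^2=\kappa^2\E\alpha_1^2+o(1)=\cR+\sigma^2+o(1).
\]

{\em Step 4:} By \eqref{eq:loo2},
\[
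R-R_{-i}=2\alpha_iu(x_i)+\|\hat f-\hat f_{-i}\|^2,\qquad u=\Gamma_{-i}(\hat f_{-i}-f).
\]
The function $u\in\cV$ does not depend on observation $i$, and $\|u\|\le(M/n)\|\hat f_{-i}-f\|$. Thus $\E u(x_i)^4\le C/n^4$ by \eqref{eq:hyper}. With \eqref{eq:stab}, this gives $\E(R-R_{-i})^2\le C/n^2$. Lemma \ref{lem:es} shows that $\mathrm{Var}(R)\le C/n$, and Step 3 shows that $\E R-\cR\to0$.
\end{proof}

\subsection{Removal of the cap}

From now on $\cK$ is again the uncapped operator, a superscript $M$ marks the capped quantities, and constants do not depend on $M$. The operators $\cK$ and $\cK^M$ have the same range $\cV$. For $u\in\cV$ put
\[
Q(u)=\frac1n\sum_iu(x_i)^2+\frac\gamma n\langle u,\cK^{-1}u\rangle .
\]
The following lemma is an instance of the small-ball method of Koltchinskii and Mendelson (2015).

\begin{lemma}\label{lem:small}
For every $\delta>0$ there is a constant $C_\delta$ such that, for all large $q$ and with probability at least $1-\delta$, one has $\|u\|^2\le C_\delta Q(u)$ for all $u\in\cV$.
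\end{lemma}

\begin{proof}
For $M_0>0$ let $\nu(u)^2=\|u\|^2+M_0n^{-1}\langle u,\cK^{-1}u\rangle$, and put
\[
\Delta=\sup_{\nu(u)\le1}\Big(\E|u(x)|-\frac1n\sum_i|u(x_i)|\Big)\ge0 .
\]
The supremum of a linear form over this ellipsoid is explicit. Lemma \ref{lem:sym} and the Cauchy--Schwarz inequality therefore give
\[
\E\Delta\le2\Big(\sum_j\frac{\lambda_j}{n\lambda_j+M_0}\Big)^{1/2}\le2\Big(\frac1n+\frac C{M_0}\Big)^{1/2},
\]
the last step using Lemma \ref{lem:quad}. For $M_0$ and $q$ large, Markov's inequality shows that $\Delta\le1/(2C_1^2)$ with probability at least $1-\delta$. By H\"older's inequality and \eqref{eq:hyper}, $\|u\|\le C_1^2\,\E|u(x)|$. On this event, therefore,
\[
\|u\|\le C_1^2Q(u)^{1/2}+\tfrac12\nu(u)\le C_1^2Q(u)^{1/2}+\tfrac12\|u\|+\tfrac12(M_0Q(u)/\gamma)^{1/2},
\]
which is the assertion.
\end{proof}

The estimator $\hat f$ minimizes
\[
J(u)=\frac1n\sum_i(y_i-u(x_i))^2+\frac\gamma n\langle u,\cK^{-1}u\rangle
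\]
over $\cV$, and $J(u)-J(\hat f)=Q(u-\hat f)$. Taking $u=0$ gives $Q(\hat f)\le|\by|^2/n$. The capped objective satisfies $0\le J^M(u)-J(u)\le\gamma\|u\|^2/M$. Hence
\[
Q(\hat f^M-\hat f)\le J^M(\hat f^M)-J(\hat f)\le J^M(\hat f)-J(\hat f)\le\gamma\|\hat f\|^2/M .
\]
The vector of residuals equals $\gamma\alpha$. On the event of Lemma \ref{lem:small} it follows that
\[
\|\hat f^M-\hat f\|^2+\frac{\gamma^2}n|\alpha^M-\alpha|^2\le(C_\delta+1)\,C_\delta\,\frac{\gamma|\by|^2}{Mn}.
\]

At most $1+Cn/M$ eigenvalues of $\cK$ exceed $M/n$. This bounds the rank of $\bK-\bK^M$. The normalized traces of the two resolvents thus differ by at most $(1/n+C/M)/\gamma$.

Finally, capping changes $(s+n\cK)^{-1}$ by at most $1/M$ in norm. It changes $n\lambda_j/(s+n\lambda_j)$ by at most $s/M$, and only for those eigenvalues. Lemma \ref{lem:cont} then gives $|\kappa^M-\kappa|+|\cR^M-\cR|\le C/M$ for large $M$. Letting $q\to\infty$, then $M\to\infty$ and then $\delta\to0$ proves \eqref{eq:goal} for polynomial kernels.

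\section{Extension to nonpolynomial kernels}\label{sec:ext}

It is shown here that the terms of high degree act as an additional ridge, a phenomenon identified for dot-product kernels by Ghorbani et al.\ (2021). Fix an integer $L\ge16c_0+4$, so that
\[
\epsilon_q:=q^{-L/4}\le(n^2d^2q)^{-1}.
\]
Write $K=K_0+K_1$, where $K_0$ collects the terms with $|m|\le L$. Both kernels are positive semidefinite. Put $\zeta=\sum_{|m|>L}F_m$ and $\gamma_0=\gamma+\zeta$. By {\bf K5}, Section \ref{sec:poly} applies to the pair $(K_0,\gamma_0)$, whose quantities carry the subscript $0$.

{\em Step 1:} By {\bf K1} and {\bf K3},
\[
\sum_{g,g'}|\Pi(g,g')|\le\Big(\sum_g\Pi(g,g)^{1/2}\Big)^2\le|G|\le d .
\]
Since $|t_P|\le1$, the kernels $K$, $K_0$ and $K_1$ are bounded by $d$.

Suppose that $i\ne j$ or $g\ne g'$. Under {\bf D1}, $q\,t_P(gx_i,g'x_j)$ is a quadratic form in independent signs. Its matrix is a partial permutation matrix with $q$ nonzero entries, and its diagonal vanishes by {\bf K1}. Under {\bf D2} the same is true in terms of the Gaussian vectors, up to two radial factors. These factors lie in $[3/4,4/3]$ outside an event of probability $Ce^{-cq}$. Lemma \ref{lem:hw} therefore gives
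\[
\mathbb P\big(|t_P(gx_i,g'x_j)|>q^{-1/4}\big)\le Ce^{-c\sqrt q}.
\]
By {\bf K4}, a union bound over $P,g,g',i,j$ is possible. Note also that $t_P(gx,gx)=1$. Hence, outside an event whose probability is smaller than any power of $q$,
\[
|K_1(x_i,x_j)-\zeta\mathbf 1_{\{i=j\}}|\le d\epsilon_q\qquad\text{for all }i,j .
\]
On the good event, $\|\bK_1-\zeta I\|\le nd\epsilon_q$. Taking expectations gives $\tr\cK_1=\E K_1(x,x)=\zeta+o(1)$ and
\[
\|\cK_1\|\le\big(\E K_1(x_1,x_2)^2\big)^{1/2}\le2d\epsilon_q .
\]

{\em Step 2:} On the good event, $\bK+\gamma I$ is invertible, and its inverse is within $Cnd\epsilon_q$ of $(\bK_0+\gamma_0I)^{-1}$ in norm. Thus $|\alpha-\alpha_0|\le Cnd\epsilon_q|\by|$, and
\[
\|\hat f-\hat f_0\|\le\big(\|\cK_1\|\,\alpha^T\bK_1\alpha\big)^{1/2}+d\sqrt n\,|\alpha-\alpha_0|
\le C\big((nd\epsilon_q)^{1/2}+n^2d^2\epsilon_q\big)\frac{|\by|}{\sqrt n}.
\]
The three random quantities in \eqref{eq:goal} therefore differ by $o_P(1)$ from their counterparts for $(K_0,\gamma_0)$.

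{\em Step 3:} Let $\lambda_j^0$ be the ordered eigenvalues of $\cK_0$. By Weyl's inequalities, the differences $\delta_j=\lambda_j-\lambda_j^0$ lie in $[0,\|\cK_1\|]$, and they sum to $\tr\cK_1$. Elementary estimates give
\[
\Big|\frac{\lambda_j}{s+n\lambda_j}-\frac{\lambda_j^0}{s+n\lambda_j^0}-\frac{\delta_j}s\Big|\le\frac{2n\lambda_j\delta_j}{s^2},\qquad
\Big|\frac{n\lambda_j^2}{(s+n\lambda_j)^2}-\frac{n(\lambda_j^0)^2}{(s+n\lambda_j^0)^2}\Big|\le\frac{2n\lambda_j\delta_j}{s^2}.
\]
Here $n\sum_j\lambda_j\delta_j\le nd\|\cK_1\|\to0$. In addition,
\[
\|(s+n\cK)^{-1}-(s+n\cK_0)^{-1}\|\le n\|\cK_1\|/s^2\to0 .
\]
Since $\tr\cK_1-\zeta\to0$, Lemma \ref{lem:cont} applies. It shows that $\kappa$ exists, that $\kappa-\kappa_0\to0$ and that $\cR-\cR_0\to0$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:risk} and the first part of Theorem \ref{thm:lsd}. Corollary \ref{cor:gcv} follows because $\kappa$ stays in a compact subset of $(0,\infty)$.

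{\em Step 4:} For the second part of Theorem \ref{thm:lsd}, take $\gamma=s>0$ fixed, enlarging $c_0$ if necessary. The eigenvalue $\lambda_1$ contributes at most $1/n$ to $\Theta$. Hence $\Theta(\kappa)$ converges, for each $\kappa>0$, to the strictly decreasing function $s/\kappa+\int(\kappa+z)^{-1}dH(z)$. The roots converge accordingly, which gives \eqref{eq:mp} with $m(s)=\lim1/\kappa$. Since $H$ is finite, $s\,m(s)\to1$ as $s\to\infty$. The continuity theorem for Stieltjes transforms, applied along almost surely convergent subsequences, completes the proof. \qed

\appendix
\section{Technical lemmas}

\begin{lemma}[Efron--Stein; Boucheron et al., 2013]\label{lem:es}
Let $X$ be a square integrable function of independent variables. For each $i$, let $X_{-i}$ be a square integrable function that does not depend on the $i$th variable. Then $\mathrm{Var}(X)\le\sum_i\E(X-X_{-i})^2$.
\end{lemma}

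\begin{lemma}[Bonami and Nelson; see O'Donnell, 2014]\label{lem:hc}
A polynomial $u$ of degree at most $L$ in independent uniform signs, or in independent standard Gaussian variables, satisfies $\|u\|_{L^4}\le3^{L/2}\|u\|_{L^2}$.
\end{lemma}

\begin{lemma}[Hanson--Wright; Rudelson and Vershynin, 2013]\label{lem:hw}
Let $Z$ be a vector of independent uniform signs or of independent standard Gaussian variables. There is an absolute constant $c>0$ such that, for every matrix $A$ and every $s>0$,
\[
\mathbb P(|Z^TAZ-\tr A|>s)\le2\exp\big(-c\min\{s^2/\|A\|_\HS^2,\ s/\|A\|\}\big).
\]
\end{lemma}

\begin{lemma}[Symmetrization and contraction; Boucheron et al., 2013]\label{lem:sym}
Let $\mathcal U$ be a compact subset of $\cV$, and let $s_1,\ldots,s_n$ be independent uniform signs, independent of the sample. Then
\[
\E\sup_{u\in\mathcal U}\Big(\E|u(x)|-\frac1n\sum_i|u(x_i)|\Big)\le2\,\E\sup_{u\in\mathcal U}\frac1n\sum_is_iu(x_i).
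\]
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $n\ge2$, and suppose that the pair $(\cK,\gamma)$ satisfies $1/c\le\gamma\le c$ and $\sum_{j\ge2}\lambda_j\le c$, and that $\|f\|,\sigma\le c$. Let $(\tilde\cK,\tilde\gamma)$ be another pair, with $\tilde\cK\succeq0$ of trace class and $\tilde\gamma\ge0$, such that
\[
|\Theta(s)-\tilde\Theta(s)|+|\Upsilon(s)-\tilde\Upsilon(s)|+\|(s+n\cK)^{-1}-(s+n\tilde\cK)^{-1}\|\le\eta
\]
for all $s\in[1/(2c),5c]$. If $\eta$ is small enough in terms of $c$, then $\tilde\Theta(\tilde\kappa)=1$ has a unique positive solution, and $|\kappa-\tilde\kappa|+|\cR-\tilde\cR|\le C(c)\eta$.
\end{lemma}

\begin{proof}
Since $\gamma/s\le\Theta(s)\le1/2+2c/s$, the root $\kappa$ lies in $[1/c,4c]$. On the interval in the statement, $-\Theta'(s)\ge\gamma/s^2$ is bounded away from zero. The function $\tilde\Theta$ is continuous and strictly decreasing, so it has a unique root $\tilde\kappa$, within $C\eta$ of $\kappa$. On the same interval, $\Upsilon(s)$ and $(s+n\cK)^{-1}$ are bounded and Lipschitz in $s$, with constants depending only on $c$. Finally, $1-\Upsilon(\kappa)\ge\gamma/\kappa\ge1/(4c^2)$. The bound on $\cR-\tilde\cR$ now follows from \eqref{eq:formula}.
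\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arora, S., Du, S.S., Hu, W., Li, Z., Salakhutdinov, R. and Wang, R. (2019). On exact computation with an infinitely wide neural net. {\em NeurIPS}.

Bai, Z.D. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. {\em Statistica Sinica} 18.

Bordelon, B., Canatar, A. and Pehlevan, C. (2020). Spectrum dependent learning curves in kernel regression and wide neural networks. {\em ICML}.

Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities}. Oxford University Press.

Canatar, A., Bordelon, B. and Pehlevan, C. (2021). Spectral bias and task-model alignment explain generalization in kernel regression and infinitely wide neural networks. {\em Nature Communications} 12.

Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. {\em Annals of Statistics} 52.

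Daniely, A., Frostig, R. and Singer, Y. (2016). Toward deeper understanding of neural networks: the power of initialization and a dual view on expressivity. {\em NeurIPS}.

Favero, A., Cagnetta, F. and Wyart, M. (2021). Locality defeats the curse of dimensionality in convolutional teacher-student scenarios. {\em NeurIPS}.

Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. {\em Annals of Statistics} 49.

Golub, G.H., Heath, M. and Wahba, G. (1979). Generalized cross-validation as a method for choosing a good ridge parameter. {\em Technometrics} 21.

Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R.J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. {\em Annals of Statistics} 50.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. {\em International Mathematics Research Notices}.

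Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Learning with invariances in random features and kernel models. arXiv:2102.13219.

Misiakiewicz, T. and Mei, S. (2022). Learning with convolution and pooling operations in kernel methods. arXiv:2111.08308.

Misiakiewicz, T. and Saeed, B. (2024). A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938.

Nourdin, I. and Peccati, G. (2012). {\em Normal Approximations with Malliavin Calculus}. Cambridge University Press.

O'Donnell, R. (2014). {\em Analysis of Boolean Functions}. Cambridge University Press.

Rizzi, L., Wortsman Zurich, A. and Loureiro, B. (2026). Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy. arXiv:2608.28564.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. {\em Electronic Communications in Probability} 18.

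Sollich, P. (2001). Gaussian process regression with mismatched models. {\em NeurIPS}.

Xiao, L. (2022). Eigenspace restructuring: a principle of space and frequency in neural networks. arXiv:2112.05611.

Xiao, L., Hu, H., Misiakiewicz, T., Lu, Y.M. and Pennington, J. (2022). Precise learning curves and higher-order scaling limits for dot product kernel regression. arXiv:2205.14846.

Yaskov, P. (2016). Necessary and sufficient conditions for the Marchenko--Pastur theorem. {\em Electronic Communications in Probability} 21.

\endgroup
\end{document}
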